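\documentclass[11pt]{article}
\usepackage{a4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sm}{\vec{s}\cdot\vec{m}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Euler characteristics and ranks for spaces of string links in simply connected manifolds}}
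\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Songhafouo Tsopm\'en\'e and Turchin expressed the Euler characteristics of the Hodge summands for string links in $\R^d$ through a product of gamma functions. We extend their formula to string links of codimension at least three in a simply connected manifold. We then show that if the manifold has $g$ connected summands $S^a\times S^b$, no cancellation occurs in these Euler characteristics in a range of degrees that grows linearly with $g$. In this range the formula gives the exact ranks of the rational homotopy groups.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\bar N$ be a compact simply connected smooth oriented manifold of dimension $d\geq4$, possibly with boundary, and let $N$ be obtained from it by removing the interior of a disc $D\subset\operatorname{int}\bar N$. Fix integers $1\leq m_1,\dots,m_r\leq d-3$ and set $m=\max m_i$. A \emph{string link} in $N$ is an embedding $\coprod_{i=1}^rD^{m_i}\hookrightarrow N$ that agrees near the boundary with a fixed trivial link $\iota$ lying in a collar of $\partial D$. We study the homotopy fiber
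\[
\cL(N)=\operatorname{hofib}_\iota\Bigl(\mathrm{Emb}_\partial\bigl(\textstyle\coprod_iD^{m_i},N\bigr)\to\mathrm{Imm}_\partial\bigl(\coprod_iD^{m_i},N\bigr)\Bigr),
\]
based at $\iota$. For $\bar N=S^d$ we have $N=D^d$, and this is the space of string links in $\R^d$ modulo immersions.

In the Euclidean case, and for $d>2m+1$, Songhafouo Tsopm\'en\'e and Turchin split the rational homology and homotopy of this space into finite-dimensional summands \cite{ST1}. They computed the Euler characteristics of the summands in \cite[Theorems~0.1 and~0.2]{ST2}, building on the case $r=1$ \cite{Tur,AT2}. Fresse, Turchin and Willwacher \cite{FTW} extended the splitting in homotopy to $d\geq m+3$. Other forms of these Euler characteristics, their hairless analogue and its asymptotics were obtained in \cite{CFGP,Bor}. All these results concern a Euclidean target, and an Euler characteristic only bounds a sum of ranks from below.

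We address both limitations. Theorem~\ref{t:euler} gives the generating functions for every $N$, with no assumption of formality or parallelizability. Theorem~\ref{t:ranks} shows that, once $N$ has enough summands $S^a\times S^b$, the coefficients in homotopy are the ranks themselves, up to sign.

The closest precedent for the second statement is due to Felder, Naef and Willwacher \cite{FNW}; see also Kupers and Randal-Williams \cite{KRW}. They consider the graph complexes attached to diffeomorphisms of $\#^gS^n\times S^n$, and prove by classical invariant theory that their cohomology in weight $W$ lies in a single degree when $g\geq W+2$. Graph models for parallelized manifolds are developed in \cite{Wil,Abr}. Our argument works directly with Whitehead products in configuration spaces. It needs no model of $N$, which is why the remaining summand of $N$ can be arbitrary.

\subsection{Basic definitions and previous results}

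Homology is taken with rational coefficients. A \emph{right $\Gamma$-module} is a contravariant functor $A$ from finite pointed sets to $\Q$-vector spaces, and $A(k)$ denotes its value on $\{*,1,\dots,k\}$. For a finite pointed simplicial set $K$, let $\HH^*(K;A)$ be the cohomology of the cosimplicial vector space $A(K_\bullet)$. This is Pirashvili's higher Hochschild cohomology \cite{Pir2}. For a wedge of spheres it has a Hodge splitting
\[
\HH^*\bigl(\textstyle\bigvee_iS^{m_i};A\bigr)=\bigoplus_{\vec s}\HH^*_{\vec s}(A),\qquad \vec s=(s_1,\dots,s_r).
\]
We write $|\vec s|=\sum s_i$, $\sm=\sum s_im_i$ and $\vec x^{\,\vec s}=\prod x_i^{s_i}$.

Let $C(k,N)$ be the space of ordered configurations of $k$ points in $N$, and let $F(k)$ be the homotopy fiber of $C(k,N)\to N^k$. Then
\[
\cH_q(k)=H_q(F(k)),\qquad \bar P_q(k)=\pi_q(F(k))\otimes\Q
\]
are right $\Gamma$-modules. In Section~\ref{s:hodge} we adapt the method of \cite{AT1,FTW} to obtain spectral sequences
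\begin{align}
\textstyle\bigoplus_{\vec s}\HH^p_{\vec s}(\bar P_q)&\Longrightarrow\pi_{q-p}(\cL(N))\otimes\Q&&(q-p\geq2),\label{e:sspi}\\
\textstyle\bigoplus_{\vec s}\HH^p_{\vec s}(\cH_q)&\Longrightarrow H_{q-p}(\cL(N))&&(d>2m+2).\label{e:ssH}
\end{align}
They split, together with their abutments, according to the \emph{Hodge degree} $\vec s$. For $N=D^d$ one has $F(k)\simeq C(k,\R^d)$, and the graded spaces $\HH^*_{\vec s}(\cH_q)$ and $\HH^*_{\vec s}(\bar P_q)$ are the summands of \cite{ST1,ST2}. They are finite-dimensional for every $N$, so we may define
\begin{align*}
\chi^H_{\vec s,q}&=\sum_p(-1)^{q-p}\dim\HH^p_{\vec s}(\cH_q),& F^H&=\sum_{\vec s,q}\chi^H_{\vec s,q}\,\vec x^{\,\vec s}z^q,\\
\chi^\pi_{\vec s,q}&=\sum_p(-1)^{q-p}\dim\HH^p_{\vec s}(\bar P_q),& F^\pi&=\sum_{\vec s,q}\chi^\pi_{\vec s,q}\,\vec x^{\,\vec s}z^{q-1}.
\end{align*}

\subsection{Statements of main results}

Let $\mu$ be the M\"obius function and let $p_1,p_2,\dots$ be variables. For a non-zero series $w\in z\Q[[z]]$ put
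\[
X_l=\frac1l\sum_{e|l}\mu(l/e)\,p_e,\qquad c_l=\frac1l\sum_{e|l}\frac{\mu(l/e)}{w(z^e)},
\]
\begin{equation}\label{e:G}
G_w=\prod_{l\geq1}\bigl(l\,w(z^l)\bigr)^{X_l}\,\frac{\Gamma(c_l+1)}{\Gamma(c_l-X_l+1)}.
\end{equation}
The $l$-th factor is the unique element of $\Q[X_l][[z]]$ that equals $\prod_{j=0}^{X_l-1}l\,w(z^l)(c_l-j)$ whenever $X_l$ is a non-negative integer. In terms of Bernoulli polynomials,
\begin{equation}\label{e:lnG}
\ln G_w=\sum_{l\geq1}\Bigl(X_l\ln\bigl(l\,w(z^l)c_l\bigr)-\sum_{j\geq1}\frac{B_{j+1}(X_l)-B_{j+1}(0)}{j(j+1)}\,c_l^{-j}\Bigr).
\end{equation}
The manifold enters only through $d$ and the series
\[
h(z)=\sum_j(-1)^j\dim H_j(\Omega N)\,z^j.
\]
Set $w_H=(-1)^dz^{d-1}h(z)$ and $w_\pi=(-1)^dz^{d-2}h(z)$, and define
\[
Z^H=G_{w_H},\qquad Z^\pi=\sum_{k\geq1}\frac{\mu(k)}k\ln G_{w_\pi}\bigl(p_l\leftarrow p_{kl},\ z\leftarrow z^k\bigr).
\]

\begin{thm}\label{t:euler}
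For every $N$, the generating functions $F^H$ and $F^\pi$ are obtained from $Z^H$ and $Z^\pi$, respectively, by the substitution $p_l\leftarrow\sum_{i=1}^r(-1)^{m_i}x_i^l$.
\end{thm}

The case $h=1$ gives the two formulas of \cite{ST2}; see Subsection~\ref{ss:special}. For the next two results, assume that
\begin{equation}\label{e:stab}
\bar N=\bar N_0\,\#\,\bigl(\#^gS^a\times S^b\bigr),\qquad 2\leq a\leq b,\quad a+b=d,
\end{equation}
where $\bar N_0$ is any compact simply connected $d$-manifold. Put
\[
Q=(g+2)(a-1),\qquad \nu=Q\,\frac{d-2-m}{d-2}+1-m.
\]
Let $p(\vec s)=\sm+1$ if $|\vec s|=1$, and $p(\vec s)=\sm$ otherwise.

\begin{thm}\label{t:ranks}
Assume \eqref{e:stab}. For $q\leq Q$ the graded space $\HH^*_{\vec s}(\bar P_q)$ is concentrated in degree $p(\vec s)$. For $2\leq i<\nu$, the summand of Hodge degree $\vec s$ in $\pi_i(\cL(N))\otimes\Q$ has dimension $(-1)^i\chi^\pi_{\vec s,\,i+p(\vec s)}$. In particular, with brackets denoting a coefficient,
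\[
\dim\pi_i(\cL(N))\otimes\Q=(-1)^i\sum_{\vec s}\bigl[\vec x^{\,\vec s}z^{\,i+p(\vec s)-1}\bigr]F^\pi\qquad(2\leq i<\nu).
\]
\end{thm}

The source can also be changed. Let $U\subset\R^{d-2}$ be a compact submanifold of codimension zero, built from a neighborhood of a disc $D_0$ by attaching handles of index at most $m\leq d-3$. Choose a chart $\R^d\subset\bar N$ in which $D=D_0\times D^2$. Let $\cE(U,N)$ be the space of embeddings $U\times D^2\hookrightarrow\operatorname{int}\bar N$ that agree with the inclusion near $D$, based at the inclusion. We write $\Fr N$ for the oriented frame bundle. The cycle index sum of a representation $V$ of $\Sigma_n$ is $Z_V=\frac1{n!}\sum_\sigma\tr(\sigma|V)\prod_lp_l^{j_l(\sigma)}$, where $j_l(\sigma)$ counts the cycles of length $l$.

\begin{thm}\label{t:source}
Assume \eqref{e:stab}. For $2\leq q\leq Q$ there are representations $V_{n,q}$ of $\Sigma_n$, determined by
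\[
\sum_{n\geq1}Z_{V_{n,q}}=\dim(\pi_q(\Fr N)\otimes\Q)\,p_1+(-1)^q[z^{q-1}]Z^\pi,
\]
such that for every $U$ as above and $2\leq i<\nu$,
\[
\pi_i(\cE(U,N))\otimes\Q\cong\bigoplus_{q\leq Q}\ \bigoplus_{n\geq1}V_{n,q}\otimes_{\Sigma_n}\bigl(\widetilde H^*(U)^{\otimes n}\bigr)^{q-i}.
\]
Thus these ranks depend on $U$ only through its Betti numbers.
\end{thm}

One would like the concentration in Theorem~\ref{t:ranks} to hold for all $q$, at least for large $g$. This fails for every target.

\begin{prop}\label{p:growth}
Let $N$ be arbitrary, $|\vec s|=1$ and $\theta<\frac1{d-2}$. There is no constant $C$ with $|\chi^\pi_{\vec s,q}|\leq C^q(q!)^\theta$ for all $q$. For infinitely many $q$, the space $\HH^*_{\vec s}(\bar P_q)$ is not concentrated in degree $p(\vec s)$.
\end{prop}

We do not know whether the value of $Q$ is optimal. We also do not prove that \eqref{e:sspi} and \eqref{e:ssH} collapse in general. Outside the Euclidean case and the range of Theorem~\ref{t:ranks}, Theorem~\ref{t:euler} is therefore a statement about their second pages.

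\subsection{Outline of the paper}

Section~\ref{s:hodge} collects facts on $\Gamma$-modules and constructs the spectral sequences. Section~\ref{s:euler} contains the proofs of Theorem~\ref{t:euler} and Proposition~\ref{p:growth}. Section~\ref{s:inj} is the core of the paper. There we use spare summands $S^a\times S^b$ to show that the homotopy groups of framed configuration spaces are injective $\Gamma$-modules. Theorems~\ref{t:ranks} and~\ref{t:source} are deduced in Section~\ref{s:ranks}.

\section{The Hodge splitting}\label{s:hodge}

This section adapts known constructions to a general target.

\subsection{Right $\Gamma$-modules}

We use the following facts from \cite{Pir1,Pir2}. The structure maps of a right $\Gamma$-module $A$ are generated by permuting, forgetting, doubling and inserting points. For finite sets $S\subset S'$ we regard $A(S)$ as a subspace of $A(S')$ by insertion. The \emph{cross effect} $\hat A(S)\subset A(S)$ is the joint kernel of the maps that forget one point. One has $A(S)=\bigoplus_{S'\subset S}\hat A(S')$, and $A\mapsto\hat A$ is an equivalence with the category of contravariant functors on finite sets and surjections. We call $A$ \emph{finite} if $\bigoplus_n\hat A(n)$ is finite-dimensional. Its \emph{degree} is then the largest $n$ with $\hat A(n)\neq0$.

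Let $T$ be the module of pointed functions to $\Q$, so that $T(k)=\Q^k$ with basis $e_1,\dots,e_k$. Then $\Hom(A,T^{\otimes n})=\hat A(n)^*$. Hence the modules $T^{\otimes n}$ are injective, and every finite module embeds in a finite sum of them. Moreover,
\begin{equation}\label{e:HHT}
\HH^*(K;T^{\otimes n})=\widetilde H^*(K)^{\otimes n}.
\end{equation}
The groups $\HH^*(K;A)$ are functors of the pointed homotopy type of $K$. Consider the self-map of $\bigvee_iS^{m_i}$ whose degrees on the spheres are distinct primes $\lambda_1,\dots,\lambda_r$. The summand $\HH^*_{\vec s}(A)$ is its generalized eigenspace with eigenvalue $\prod\lambda_i^{s_i}$.

For $\phi\in\hat A(S)$ and $i\in S$, let $\Delta_i\phi$ be the result of doubling $i$ into $i$ and $i'$. Let $\phi'$ be $\phi$ with $i$ renamed $i'$, and put
\[
\delta_i\phi=\Delta_i\phi-\phi-\phi'\in\hat A(S\cup\{i'\}).
\]
We call $\phi$ \emph{multilinear} if $\delta_i\phi=0$ for all $i$, and write $\Soc_nA\subset\hat A(n)$ for the space of such elements. The top cross effect consists of multilinear elements, so a non-zero finite module has a non-zero multilinear element. The multilinear elements of $T^{\otimes n}$ are the linear combinations of the permutations of $e_1\otimes\dots\otimes e_n$. Each $v\in\Soc_1A$ defines a morphism $T\to A$, $e_i\mapsto v_i$, where $v_i$ denotes $v$ with its point labeled $i$.

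\begin{lem}\label{l:gamma}
Let $A$ be a finite module of degree $n$.
\begin{enumerate}
\item[(a)] The normalized cochains of $A(K_\bullet)$ vanish in degrees above $n\dim K$.
\item[(b)] $\HH^p_{\vec s}(A)=0$ for $p<\sm$. If $|\vec s|=1$, then $\HH^{\sm}_{\vec s}(A)\cong\Soc_1A$.
\item[(c)] There is a unique polynomial $Z_A(p_1,p_2,\dots)$ such that
\[
\tr(\sigma|A(k))=Z_A\bigl(p_l\leftarrow|\mathrm{Fix}(\sigma^l)|\bigr)
\]
for all $k$ and $\sigma\in\Sigma_k$. It satisfies
\[
\sum_{\vec s,p}(-1)^p\dim\HH^p_{\vec s}(A)\,\vec x^{\,\vec s}=Z_A\Bigl(p_l\leftarrow\sum_i(-1)^{m_i}x_i^l\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Filter $A$ so that each quotient has a single cross effect $\hat A(k)$, $k\leq n$. Evaluated on $K$, this quotient gives the $\Sigma_k$-equivariant cochains of $K^{\wedge k}$ relative to the fat diagonal, with coefficients in $\hat A(k)$.

(b) Resolve $A$ by sums of modules $T^{\otimes k}$. The first claim follows from \eqref{e:HHT}. For $|\vec s|=1$, the morphism $\Soc_1A\otimes T\to A$ induces a map $\Soc_1A\to\HH_{\vec s}^{\sm}(A)$ between left exact functors. It is bijective for each $T^{\otimes k}$, hence for $A$.

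(c) Uniqueness holds because the numbers of cycles of each length can be chosen independently. For $A=V\otimes_{\Sigma_n}T^{\otimes n}$ both formulas hold with $Z_A=Z_V$, the second by \eqref{e:HHT}. Both are additive in exact sequences. In general there is a morphism $A\to\hat A(n)\otimes_{\Sigma_n}T^{\otimes n}$ that is bijective on $n$-th cross effects. Its kernel and cokernel have smaller degree, and we conclude by induction.
\end{proof}

\subsection{Configuration spaces}\label{ss:conf}

Let $M$ be a compact simply connected oriented $d$-manifold with a marked boundary point. For $M=N$ this point lies on $\partial D$. Let $C^{fr}(S,M)$ be the space of configurations with an oriented frame at each point. It is a principal $SO(d)^S$-bundle over the simply connected space $C(S,M)$. It is therefore a simple space with finite fundamental group, and base points can be ignored. Consider the graded Lie algebras, in positive degrees,
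\[
\fp(S;M)=\pi_*\Omega C^{fr}(S,M)\otimes\Q,\qquad \fq(S;M)=\pi_*\Omega C(S,M)\otimes\Q,
\]
and put $L_M=\pi_*\Omega M\otimes\Q$. We double a point along the first vector of its frame, and we insert points near the marked point. This makes $\fp(-;M)$ a right $\Gamma$-module in Lie algebras. It is natural for embeddings that are the identity near the marked point.

The map $\fp(S;M)\to\fp(1;M)^S$ is onto, by insertion. Its kernel $\ff(S;M)$ is the rational homotopy Lie algebra of the fiber of $C(S,M)\to M^S$. In particular, forgetting the frames identifies $\ff(S;M)$ with the kernel of $\fq(S;M)\to L_M^S$. For $M=N$, let $P_q$ be the part of $\fp$ of degree $q-1$. We get an exact sequence of $\Gamma$-modules
\begin{equation}\label{e:ses}
0\to\bar P_q\to P_q\to\pi_q(\Fr N)\otimes T\to0.
\end{equation}

Let $J$ be a finite set of labels, $1\notin J$. Forgetting the point $1$ is a fibration $C(\{1\}\cup J,M)\to C(J,M)$ that has a section up to homotopy. Its fiber over a configuration near the marked point is $M\setminus J\simeq M\vee\bigvee_JS^{d-1}$. Thus the kernel of $\fq(\{1\}\cup J;M)\to\fq(J;M)$ is the free product
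\begin{equation}\label{e:free}
\fl(J;M)=L_M*\LL(t_j:j\in J).
\end{equation}
Here $\LL$ is the free Lie algebra, and $t_j$, of degree $d-2$, describes the point $1$ moving around the point $j$. For $J\neq\emptyset$, the cross effect $\hat\fp(\{1\}\cup J;M)$ lies in $\ff$, and it is the span of the Lie words in \eqref{e:free} that contain every $t_j$. It follows that $P_q$ and $\bar P_q$ are finite, of degree at most $1+\frac{q-1}{d-2}$. If $A$ is either of them and $\dim K\leq m$, Lemma~\ref{l:gamma}(a) gives
\begin{equation}\label{e:line}
\HH^p(K;A)=0\quad\text{for}\quad q-p<(q-1)\frac{d-2-m}{d-2}+1-m.
\end{equation}

\subsection{The spectral sequences}

Let $U$ be as in Theorem~\ref{t:source}, and let $K$ be a finite pointed simplicial set of dimension at most $m$ with $|K|\simeq U$. Let $\bar\cE(U,N)$ be the homotopy fiber of the map from $\cE(U,N)$ to the corresponding space of immersions. Thickening the source does not change a space of embeddings modulo immersions. Hence $\bar\cE(U,N)\simeq\cL(N)$ when $U$ has $r$ trivial handles of indices $m_1,\dots,m_r$, in which case $K=\bigvee_iS^{m_i}$. All limits and mapping spaces below are derived.

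\begin{prop}\label{p:model}
There are contravariant functors $X$ and $\bar X$ from finite pointed sets to pointed simply connected rational spaces with the following properties.
\begin{enumerate}
\item[(a)] $\pi_qX=P_q$ and $\pi_q\bar X=\bar P_q$, and $\bar X(k)$ is $\Sigma_k$-equivariantly the rationalization of $F(k)$.
\item[(b)] There are maps $\cE(U,N)\to\Tot X(K_\bullet)$ and $\bar\cE(U,N)\to\Tot\bar X(K_\bullet)$ that induce isomorphisms on $\pi_i\otimes\Q$ for $i\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be an operad with $O(0)\simeq O(1)\simeq*$. Denote by $\Gamma_O$ the topological category of finite pointed sets in which the morphisms $S\to S'$ form the space $\coprod_f\prod_{s\in S'}O(f^{-1}(s))$, where $f$ runs over pointed maps. The commutative operad gives $\Gamma$ itself.

The spaces $R(S)$ of orientation preserving embeddings $S\times D^d\hookrightarrow\operatorname{int}\bar N$ form a right module over the little discs operad $E_d$. Hence $Y(S)=\operatorname{hofib}(R(S)\to R(\{*\}))$ is a presheaf on $\Gamma_{E_d}$, with $Y(k)\simeq C^{fr}(k,N)$. Rationalization preserves finite products, so $Y_\Q$ is a presheaf on $\Gamma_{(E_d)_\Q}$.

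By \cite[Theorem~C]{FW}, the map $E_{d-2}\to(E_d)_\Q$ factors up to homotopy through the commutative operad, as a map of operads with a nullary operation. Let $X$ be the resulting restriction of $Y_\Q$ to $\Gamma$. Then $X$ and $Y_\Q$ become equivalent on $\Gamma_{E_{d-2}}$. The homotopy category of $\Gamma_{E_{d-2}}$ is $\Gamma$, so $\pi_qX=P_q$ as $\Gamma$-modules. Since $X(0)\simeq*$, the functor $X$ is pointed. Let $\bar X(S)$ be the fiber of the natural map $X(S)\to\Map_*(S,X(1))$. This gives (a).

Let $\mathcal O$ be the poset of open subsets of $U$ that are disjoint unions of a collar neighborhood of $D_0$ and finitely many balls. It maps to $\Gamma_{E_{d-2}}$, regarded as the category of pointed disjoint unions of framed discs. Restriction of embeddings gives pointed maps
\begin{equation}\label{e:holim}
\cE(U,N)\to\operatorname*{holim}_{B\in\mathcal O}Y(B)\to\operatorname*{holim}_{B\in\mathcal O}X(\pi_0B).
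\end{equation}
The base points agree because both diagrams extend to a terminal object $\R^{d-2}$, where they are contractible. The first map is an equivalence, since the Taylor tower of an embedding space converges when the handles of the source have index at most $d-3$ \cite{GW,GK}.

For the second map, compare the two Taylor towers. By \cite[Sections~9 and~10]{Wei}, the $k$-th layer of each is a space of sections over a finite relative complex of dimension at most $km$. The fiber is the total fiber of the $k$-cube of forgetful maps. For $Y$ this total fiber is $\Fr N$ if $k=1$, and it is $(k-1)(d-2)$-connected if $k\geq2$. For $X$ it is the rationalization of the same space. Hence the map is a rationalization on the base components of the layers, and the connectivity of the layers tends to infinity. So \eqref{e:holim} is an isomorphism on $\pi_i\otimes\Q$ for $i\geq2$.

By the Yoneda lemma, the last term of \eqref{e:holim} is the space of maps to $X$ from the presheaf
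\[
S\mapsto\operatorname*{hocolim}_B\Map_*(S,\pi_0B)\simeq\operatorname*{hocolim}_B\Map_*(S,B)\simeq\Map_*(S,U).
\]
The last equivalence holds because the sets $B$ containing a given finite set form a cofiltered poset. This presheaf is also equivalent to $|\Map_*(S,K_\bullet)|$, so the mapping space is $\Tot X(K_\bullet)$. Finally, the space of immersions is the first stage of the Taylor tower, which corresponds to $S\mapsto\Map_*(S,X(1))$. Taking fibers gives the claim for $\bar\cE$.
\end{proof}

The functor $\bar X$ provides the $\Gamma$-module structure on $\cH_q$. Its Postnikov tower gives \eqref{e:sspi}, which converges by \eqref{e:line}. The differentials go from $(p,q)$ to $(p+j,q+j-1)$ with $j\geq2$. Self-maps of $K$ act on the whole tower, and their generalized eigenspaces give the Hodge splitting.

If $d>2m+2$, all layers of the tower for $\bar\cE$ are simply connected, so $\Tot\bar X(K_\bullet)$ is the rationalization of $\cL(N)$. Then \eqref{e:ssH} is the homology spectral sequence of $\bar X(K_\bullet)$. By \cite[Section~3]{Bou}, it converges if the terms are simply connected and the reduced $E^1$-page vanishes for $q-p\leq1$ and has finitely many entries on each diagonal. These conditions follow from Lemma~\ref{l:gamma}(a), since Lemma~\ref{l:partitions} below shows that $\cH_q$ is finite of degree at most $\frac{2q}{d-1}$ and vanishes for $0<q<d-1$.

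\section{Generating functions of Euler characteristics}\label{s:euler}

By Lemma~\ref{l:gamma}(c), Theorem~\ref{t:euler} amounts to computing the characters of $\Sigma_k$ on the homology and homotopy of $F(k)$. A \emph{supertrace} is a trace in which degree $j$ is weighted by $(-z)^j$.

\subsection{Decomposition by partitions}

For a non-empty finite set $B$, let $\Pi_B\simeq(\Omega N)^{|B|-1}$ be the space of $B$-tuples of paths in $N$ that start at the base point and have a common end. Put
\[
W(B)=H_{(|B|-1)(d-1)}(C(B,\R^d))\otimes H_*(\Pi_B).
\]
For a partition $\tau$ of $\{1,\dots,k\}$ with $|\tau|$ blocks, put $W(\tau)=\bigotimes_{B\in\tau}W(B)$. Write $\ff(k)=\ff(k;N)$. We grade its Chevalley--Eilenberg homology by total degree, which is the homological degree $t$ plus the internal degree.

\begin{lem}\label{l:partitions}
As graded representations of $\Sigma_k$,
\[
H_*(F(k))\cong\bigoplus_\tau W(\tau),\qquad H_t^{CE}(\ff(k))\cong\bigoplus_{|\tau|=k-t}W(\tau).
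\]
\end{lem}

\begin{proof}
The fiber of $F(k)\to F(k-1)$ is the fiber of $N\vee\bigvee^{k-1}S^{d-1}\to N$. This is a wedge of $k-1$ copies of $F(2)\simeq\Sigma^{d-1}(\Omega N_+)$, and the maps $F(k)\to F(\{i,k\})$ restrict to the projections onto the wedge summands. By the Leray--Hirsch theorem, $H^*(F(k))$ has a basis of monomials that contain, for each $j$, at most one factor pulled back from a basis of $\widetilde H^*(F(\{i,j\}))$ with $i<j$. If $\eta$ is the Poincar\'e series of $\widetilde H^*(F(2))$, then that of $F(k)$ is
\[
\prod_{j=1}^{k-1}(1+j\eta)=\sum_\tau\prod_{B\in\tau}(|B|-1)!\,\eta^{|B|-1}.
\]
This is also the Poincar\'e series of $\bigoplus_\tau W(\tau)$.

Regard $F(k)$ as the preimage of $C(k,N)$ in the $k$-th power of the based path space of $N$. The path fibration is locally trivial, so the higher direct images of $\Q$ under this open inclusion are pulled back from those for $C(k,N)\subset N^k$. The latter are sums of constant sheaves on the diagonals $N^\tau$, with stalks $\bigotimes_{B\in\tau}H^{(|B|-1)(d-1)}(C(B,\R^d))$ \cite[Theorem~1 and its proof]{Tot}. The Leray spectral sequence therefore has second page dual to $\bigoplus_\tau W(\tau)$. It is equivariant, and it collapses by the count above. This proves the first isomorphism.

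The kernel of the surjection $\ff(k)\to\ff(k-1)$ is the free Lie algebra on the desuspended reduced homology of the same wedge. Its cohomology lies in Chevalley--Eilenberg degrees $0$ and $1$, and all of it is restricted from the algebras $\ff(\{i,k\})$. The Leray--Hirsch argument applies to the Hochschild--Serre spectral sequence and gives $H^*_{CE}(\ff(k))$ the same monomial basis, with each factor in Chevalley--Eilenberg degree one. The pairs $\{i,j\}$ in a monomial form a forest. Grouping monomials by the components of this forest shows that multiplication is an isomorphism
\begin{equation}\label{e:CE}
\bigoplus_{|\tau|=k-t}\ \bigotimes_{B\in\tau}H_{CE}^{|B|-1}(\ff(B))\xrightarrow{\ \cong\ }H^t_{CE}(\ff(k)).
\end{equation}
Quillen's natural spectral sequence \cite{Qui} from $H_*^{CE}(\ff(k))$ to $H_*(F(k))$ collapses, as the dimensions agree. So these two graded representations are isomorphic. Comparing \eqref{e:CE} with the first isomorphism, we obtain $H^{CE}_{k-1}(\ff(k))\cong W(\{1,\dots,k\})$ by induction on $k$. Now \eqref{e:CE} gives the second isomorphism.
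\end{proof}

In particular, $\dim\cH_q(k)$ is a polynomial in $k$ of degree at most $\frac{2q}{d-1}$, which bounds the degree of $\cH_q$.

\subsection{Cycle index sums and proof of Theorem~\ref{t:euler}}

\begin{proof}[Proof of Theorem~\ref{t:euler}]
The top homology of $C(n,\R^d)$ is $\mathrm{Lie}(n)\otimes\mathrm{sign}^{\otimes(d-1)}$, and the cycle index sum of $\mathrm{Lie}$ is $-\sum_e\frac{\mu(e)}e\ln(1-p_e)$. With supertraces, the cycle index sum of these top homology groups is therefore
\begin{equation}\label{e:conn}
\frac1{w(z)}\sum_{e\geq1}\frac{\mu(e)}e\ln\bigl(1+w(z^e)p_e\bigr),
\end{equation}
where $w=(-1)^dz^{d-1}$.

Next, $(\Omega N)^B\simeq\Pi_{B\sqcup\{0\}}\to\Pi_B$ is the pullback of the path fibration along the end point map $\Pi_B\to N$. That map is invariant under permutations and null-homotopic. Hence $H_*(\Omega N)^{\otimes B}\cong H_*(\Pi_B)\otimes H_*(\Omega N)$ equivariantly, with trivial action on the last factor. The supertrace of $\sigma$ on $H_*(\Pi_B)$ is thus $h(z)^{-1}\prod_lh(z^l)^{j_l(\sigma)}$. It follows that the cycle index sum of $W$ is \eqref{e:conn} with $w=w_H$.

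Summing over partitions amounts to taking the plethystic exponential, which is
\[
\exp\sum_{k,e\geq1}\frac{\mu(e)}{ke}\,\frac{\ln(1+w(z^{ke})p_{ke})}{w(z^k)}=\prod_{l\geq1}\bigl(1+w(z^l)p_l\bigr)^{c_l}.
\]
The supertrace of a permutation with $j_l$ cycles of length $l$ is $\prod_ll^{j_l}j_l!$ times the coefficient of $\prod_lp_l^{j_l}$, that is,
\[
\prod_{l\geq1}\ \prod_{j=0}^{j_l-1}l\,w(z^l)(c_l-j).
\]
The substitution $p_l\leftarrow|\mathrm{Fix}(\sigma^l)|$ turns $X_l$ into $j_l(\sigma)$. So Lemma~\ref{l:partitions} gives $\sum_q(-z)^qZ_{\cH_q}=G_{w_H}=Z^H$.

On $H_*^{CE}(\ff(k))$ keep the sign of the total degree, but let $z$ record the internal degree. By Lemma~\ref{l:partitions}, this divides the contribution of $W(B)$ by $z^{|B|-1}$, and so replaces $w_H$ by $w_\pi$ in \eqref{e:conn}. The differential preserves the internal degree, so the same trace can be computed on the Chevalley--Eilenberg complex. This complex is the free graded commutative coalgebra on $\bigoplus_q\bar P_q(k)$, with $\bar P_q$ in total degree $q$ and internal degree $q-1$. We obtain
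\[
G_{w_\pi}=\exp\sum_{n\geq1}\frac1n\sum_q(-1)^qz^{n(q-1)}Z_{\bar P_q}(p_l\leftarrow p_{nl}).
\]
M\"obius inversion yields
\begin{equation}\label{e:Zpi}
\sum_q(-1)^qz^{q-1}Z_{\bar P_q}=Z^\pi.
\end{equation}
Lemma~\ref{l:gamma}(c) completes the proof.
\end{proof}

\subsection{Some special cases}\label{ss:special}

For $N=D^d$ we have $h=1$. Put $u=z^{d-1}$ and $E_l(x)=\frac1l\sum_{e|l}\mu(l/e)x^e$. Then $c_l=(-1)^dE_l(1/u)$, and $X_l$ becomes $\sum_i(-1)^{m_i}E_l(x_i)$. For integers $X\geq0$,
\[
\frac{\Gamma(c+1)}{\Gamma(c-X+1)}=(-1)^X\frac{\Gamma(X-c)}{\Gamma(-c)},
\]
so $F^H$ is the product in \cite[Theorem~0.1]{ST2}. With $u=z^{d-2}$, the series $F^\pi$ is its plethystic logarithm, which is \cite[Theorem~0.2]{ST2}.

For any $N$, formula \eqref{e:lnG} shows that the coefficient of the monomial $x_i$ in $F^\pi$ is
\begin{equation}\label{e:linear}
(-1)^{m_i}\sum_{l\geq1}\frac{\mu(l)}l\Bigl(\ln\bigl(l\,w(z^l)c_l\bigr)-\sum_{j\geq1}\frac{B_j}j\,c_l^{-j}\Bigr),\qquad w=w_\pi,
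\end{equation}
where $B_j=B_j(0)$. For example, let $\bar N$ be a closed $4$-manifold with second Betti number $\kappa$, and let $r=m=1$. Then $h=1/(1+\kappa z)$, and \eqref{e:linear} is
\[
-z^2-\binom\kappa2z^4+\frac{\kappa(\kappa-1)(\kappa+2)}2z^5+\cdots.
\]
If $\bar N$ has at least seven summands $S^2\times S^2$, Theorem~\ref{t:ranks} says that the parts of Hodge degree one in $\pi_2$, $\pi_3$ and $\pi_4$ have ranks $0$, $\binom\kappa2$ and $\frac12\kappa(\kappa-1)(\kappa+2)$.

\begin{proof}[Proof of Proposition~\ref{p:growth}]
As in \cite{Bor}, the growth comes from the Bernoulli numbers in the term $l=1$. We may assume $\theta\geq\frac1{2(d-2)}$. Call a series \emph{small} if its $n$-th coefficient is $O(C^n(n!)^\theta)$ for some $C$. Substituting a convergent series without constant term into a small series gives a small series.

Since $N$ is a finite simply connected complex, $h$ has a positive radius of convergence. Hence there is a disc around $0$, independent of $l$, on which $\ln(l\,w(z^l)c_l)$ and $c_l^{-1}$ are holomorphic and bounded by $1$. They vanish at $0$ to orders at least $l/2$ and $l(d-2)$. Cauchy's estimate and $|B_j|\leq j!$ show that the terms of \eqref{e:linear} with $l\geq2$ add up to a small series.

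The term $l=1$ is $\pm\sum_jB_jw^j/j$. Write $w=(-1)^d\zeta^{d-2}$ with a holomorphic coordinate $\zeta=z+\cdots$. The coefficient of $\zeta^{j(d-2)}$ is $\pm B_j/j$, and $|B_j|\geq j!/(2\pi)^j$ for even $j$. So this term is not small, which proves the first claim.

For fixed $p$, the space $\HH^p_{\vec s}(\bar P_q)$ is a subquotient of $\pi_q(C(k,N))\otimes\Q$ for a fixed $k$. Its dimension is therefore at most exponential in $q$, and the second claim follows.
\end{proof}

\section{Injectivity for manifolds with many handles}\label{s:inj}

Throughout this section we assume \eqref{e:stab}. Our aim is the following result.

\begin{thm}\label{t:inj}
For $2\leq q\leq Q$ the right $\Gamma$-module $P_q$ is injective, and
\[
P_q\cong\bigoplus_{n\geq1}\Soc_nP_q\otimes_{\Sigma_n}T^{\otimes n}.
\]
\end{thm}

Let $N_0=\bar N_0\setminus\operatorname{int}D$. Then $N$ is the boundary connected sum of $N_0$ with $g$ copies $W_1,\dots,W_g$ of $S^a\times S^b$ minus an open disc, attached along $\partial D$ away from the marked point. We call these copies \emph{handles}. For $I\subset\{1,\dots,g\}$, let $N_I\subset N$ be the union of $N_0$ and the handles indexed by $I$. Then
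\[
L_{N_I}=L_{N_0}*\LL(\alpha^i,\beta^i:i\in I),
\]
where $\alpha^i$ and $\beta^i$, of degrees $a-1$ and $b-1$, are the classes of the two spheres in $W_i$.

\subsection{A criterion for injectivity}

We say that $\phi\in\Soc_nA$ \emph{extends} if it is the image of $e_1\otimes\dots\otimes e_n$ under a morphism $T^{\otimes n}\to A$. Such elements form a linear subspace, and every element of $\Soc_1A$ extends.

\begin{lem}\label{l:criterion}
If all multilinear elements of a finite module $A$ extend, then $A\cong\bigoplus_n\Soc_nA\otimes_{\Sigma_n}T^{\otimes n}$.
\end{lem}

\begin{proof}
Choose equivariant sections of the surjections $\Hom(T^{\otimes n},A)\to\Soc_nA$. They define a morphism $\bigoplus_n\Soc_nA\otimes_{\Sigma_n}T^{\otimes n}\to A$ that is bijective on multilinear elements. Its kernel has no non-zero multilinear element, so it vanishes. The source is an injective module, so it splits off $A$. The complement vanishes for the same reason as the kernel.
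\end{proof}

Let $n\geq2$, and describe $\hat\fp(n;M)$ by \eqref{e:free} with $J=\{2,\dots,n\}$. Doubling a point $j\geq2$ replaces $t_j$ by $t_j+t_{j'}$ and fixes the other generators. Thus $\delta_j\phi=0$ if and only if $\phi$ has degree one in $t_j$. Consequently,
\begin{equation}\label{e:soc}
\Soc_n\fp(-;M)=\{\phi\in\fl(J;M)\text{ of degree one in each }t_j:\ \delta_1\phi=0\}.
\end{equation}

\subsection{Extending a multilinear element over spare handles}

The idea is to write $t_j$ as the bracket of $\beta^j$, carried by the point $j$, with $\alpha^j$, carried by the point $1$. This bracket still makes sense when the two labels coincide.

\begin{lem}\label{l:extend}
Let $n\geq2$ and $|I|\leq g-(n-1)$. The image in $\fp(-;N)$ of any $\phi\in\Soc_n\fp(-;N_I)$ extends.
\end{lem}

\begin{proof}
Write $M=N_I$, and number $n-1$ of the remaining handles by $2,\dots,n$. Let $M'\subset N$ be the boundary connected sum of $M$ with tubular neighborhoods $S^a\times D^b$ of the $a$-spheres of these handles. Then $L_{M'}=L_M*\LL(\alpha^2,\dots,\alpha^n)$.

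\emph{Step 1: $\beta^j$ lifts to $\Soc_1\fp(-;N)$.} The $b$-sphere of $W_j$ has a neighborhood $S^b\times D^a$. Since $a\geq2$, the bundle $TS^b\oplus\R^{a-1}$ is trivial. So we can frame this neighborhood with the first vector constant and tangent to $D^a$. This lifts $\beta^j$ to $\fp(1;N)$, and we keep the same name for the lift. After doubling, the two points move on disjoint parallel spheres. The doubled map therefore factors through the diagonal $S^b\to S^b\times S^b$, and its class is $\beta^j_1+\beta^j_{1'}$.

\emph{Step 2: brackets with the $\beta^j$.} Let $J$ be empty or equal to $\{1'\}$, and put $J^+=J\cup\{2,\dots,n\}$. The operator $\operatorname{ad}\beta^j_j$ is a derivation of the ideal $\fl(J^+;N)$ of $\fq(\{1\}\cup J^+;N)$. It annihilates $L_M$, and also $\alpha^k$ and $t_k$ for $k\neq j$. Indeed, in each of these cases the points $1$ and $j$ move in disjoint regions, so the two maps extend to the product of the spheres and their Whitehead product vanishes. The positions of the stationary points do not matter, because the spheres in the handles have codimension at least two. On the other hand,
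\[
[\beta^j_j,\alpha^j]=\pm t_j.
\]
To see this, note that the two spheres of $W_j$ meet transversally in one point. They define a map to the configuration space from $S^a\times S^b$ minus a small ball. The boundary of the ball represents the Whitehead product, and on it the direction from the point $j$ to the point $1$ has degree $\pm1$.

Let $\fa_J\subset\fl(J;M')$ be the part of degree one in each of $\alpha^2,\dots,\alpha^n$, and put
\[
\Theta=\operatorname{ad}\beta^2_2\circ\dots\circ\operatorname{ad}\beta^n_n.
\]
On $\fa_J$ this operator replaces each $\alpha^j$ by $\pm t_j$, with Koszul signs. It is thus an isomorphism from $\fa_J$ onto the part of $\fl(J^+;M)\subset\fl(J^+;N)$ of degree one in each of $t_2,\dots,t_n$. By \eqref{e:soc}, there is $\psi\in\fa_\emptyset$ with $\Theta\psi=\phi$.

The operator $\Theta$ is also defined with frames. It sends $\fp(\{1\}\cup J;N)$ into $\ff(\{1\}\cup J^+;N)$, where forgetting the frames is injective. So its values can be computed without frames, as we have just done.

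\emph{Step 3: $\psi$ lifts to $\Soc_1\fp(-;M')$.} Choose distinct primes $\lambda_2,\dots,\lambda_n$, with product $\lambda$. Tubing together $\lambda_j$ parallel copies of the core of $S^a\times D^b$ gives an embedded sphere of degree $\lambda_j$ with trivial normal bundle. Hence there is an embedding $\rho\colon M'\to M'$ that is the identity on $M$ and multiplies $\alpha^j$ by $\lambda_j$. It acts diagonally on $\fl(J;M')$, and its $\lambda$-eigenspace is $\fa_J$.

In the long exact sequence of $SO(d)\to\Fr M'\to M'$, the map $\rho$ acts trivially on the homotopy groups of $SO(d)$. Since $\lambda\neq1$, the class $\psi$ lifts to a $\lambda$-eigenvector $\tilde\psi\in\fp(1;M')$. By naturality, $\delta_1\tilde\psi\in\fl(\{1'\};M')$ also has eigenvalue $\lambda$, so it lies in $\fa_{\{1'\}}$. Doubling the point $1$ and inserting points are Lie homomorphisms that fix each $\beta^j_j$. Therefore
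\[
\Theta(\delta_1\tilde\psi)=\delta_1(\Theta\tilde\psi)=\delta_1\phi=0.
\]
As $\Theta$ is injective on $\fa_{\{1'\}}$, we conclude that $\delta_1\tilde\psi=0$.

\emph{Step 4: the extension.} By Steps 1 and 3, each of $\tilde\psi,\beta^2,\dots,\beta^n$ defines a morphism $T\to\fp(-;N)$. The bracket is a morphism of $\Gamma$-modules as well. Hence
\[
e_{i_1}\otimes\dots\otimes e_{i_n}\longmapsto[\beta^2_{i_2},[\beta^3_{i_3},\dots,[\beta^n_{i_n},\tilde\psi_{i_1}]\dots]]
\]
is a morphism $T^{\otimes n}\to\fp(-;N)$. It sends $e_1\otimes\dots\otimes e_n$ to $\phi$.
\end{proof}

\subsection{Multilinear elements need few handles}

A multilinear element may involve all $g$ handles, and then Lemma~\ref{l:extend} does not apply to it directly. We decompose it by an argument with coinvariants, borrowed from the theory of FI-modules \cite{CEF}.

\begin{lem}\label{l:support}
Let $n\geq2$ and $\ell=\lfloor\frac{q-1}{a-1}\rfloor-2(n-1)$. The space $\Soc_nP_q$ is spanned by multilinear elements that come from submanifolds $N_I$ with $|I|\leq\ell$. It is zero if $\ell<0$.
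\end{lem}

\begin{proof}
Let $A(I)$ be the part of $\fl(\{2,\dots,n\};N_I)$ of degree $q-1$ that is linear in each $t_j$. Let $A'(I)$ be the part of $\fl(\{1',2,\dots,n\};N_I)$ of degree $q-1$. By \eqref{e:soc}, we must study the kernel of $\delta_1\colon A(I)\to A'(I)$. Each $t_j$ has degree $d-2\geq2(a-1)$. So a word in $A(I)$ contains at most $\ell$ letters $\alpha^i,\beta^i$. This settles the case $\ell<0$.

The map $\delta_1$ commutes with inclusions of the sets $I$. It also commutes with permutations of the handles and with the sign changes $(\alpha^i,\beta^i)\mapsto(-\alpha^i,-\beta^i)$, because these are induced by diffeomorphisms. For a sign change, reflect both factors of $S^a\times S^b$ and isotope the result to fix a disc. Hence $\delta_1$ preserves the set $I_0$ of those handles that contribute an odd number of letters to a word.

Fix $I_0$, which we may assume has at most $\ell$ elements, and put $c=\lfloor(\ell-|I_0|)/2\rfloor$. Define the \emph{support} of a word as the set of handles outside $I_0$ that occur in it. In $A(I)$ it has at most $c$ elements. Number the handles outside $I_0$ by $1,2,\dots$. Denote by $A_k$ and $A'_k$ the summands belonging to $I_0$ for $I=I_0\sqcup\{1,\dots,k\}$, and by $V_k\subset A_k$ the kernel of $\delta_1$. Since $|I_0|+2c\leq\ell$, it suffices to show that for $k>2c$ the $\Sigma_k$-module $V_k$ is generated by $V_{k-1}$.

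Let $G_k\subset\Sigma_k$ be the subgroup fixing $1,\dots,c$, and let $A^R$ be the span of the words with support exactly $R$. The coinvariants are
\[
(A_k)_{G_k}=\bigoplus_R(A^R)_{\Sigma(R\setminus\{1,\dots,c\})},
\]
with one summand for each choice of the set $R\cap\{1,\dots,c\}$ and of the number $|R\setminus\{1,\dots,c\}|\leq k-c$. The same formula holds for $A'_k$. Therefore $(A'_{k-1})_{G_{k-1}}\to(A'_k)_{G_k}$ is injective. Since $k-1-c\geq c$, the map $(A_{k-1})_{G_{k-1}}\to(A_k)_{G_k}$ is bijective. Coinvariants are exact, so $(V_{k-1})_{G_{k-1}}\to(V_k)_{G_k}$ is onto.

Let $V'$ be the quotient of $V_k$ by the submodule generated by $V_{k-1}$. We have shown that $V'$ has no non-zero $G_k$-coinvariants, hence no non-zero $G_k$-invariants. But $A_k$ is generated by the words with support in $\{1,\dots,c\}$, which are $G_k$-invariant. By semisimplicity $V'$ is a quotient of $A_k$, so $V'=0$.
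\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inj}]
The inequality $q\leq Q$ means that $\lfloor\frac{q-1}{a-1}\rfloor\leq g+1$. For $n\geq2$, the number $\ell$ of Lemma~\ref{l:support} then satisfies
\[
\ell\leq g+1-2(n-1)\leq g-(n-1).
\]
By Lemmas~\ref{l:support} and~\ref{l:extend}, every element of $\Soc_nP_q$ extends. This also holds for $n=1$, and $P_q(0)=0$. Lemma~\ref{l:criterion} gives the result.
\end{proof}

\section{Ranks of the rational homotopy groups}\label{s:ranks}

We now combine Theorem~\ref{t:inj} with the results of Section~\ref{s:hodge}. By \eqref{e:line}, the modules $P_q$ and $\bar P_q$ with $q>Q$ contribute only in total degrees $q-p\geq\nu$.

\begin{proof}[Proof of Theorem~\ref{t:ranks}]
Since $\bar P_q(1)=0$, Lemma~\ref{l:gamma}(b) gives $\HH^p_{\vec s}(\bar P_q)=0$ for $p<p(\vec s)$ and all $q$. For $q\leq Q$, Theorem~\ref{t:inj} and \eqref{e:HHT} show that $\HH^*_{\vec s}(P_q)$ is concentrated in degree $\sm$. The same holds for $\HH^*_{\vec s}(T)$, which vanishes unless $|\vec s|=1$. The long exact sequence of \eqref{e:ses} then gives $\HH^p_{\vec s}(\bar P_q)=0$ for $p>p(\vec s)$. This proves the first statement.

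Consider the part of \eqref{e:sspi} of Hodge degree $\vec s$. In total degrees below $\nu$ it is concentrated in the column $p=p(\vec s)$. No differential can leave these entries, since differentials raise $p$ and lower the total degree. None can reach them, since the earlier columns vanish. So for $2\leq i<\nu$ the Hodge summand of $\pi_i(\cL(N))\otimes\Q$ is $\HH_{\vec s}^{p(\vec s)}(\bar P_q)$, where $q=i+p(\vec s)$.

If $q\leq Q$, its dimension is $(-1)^i\chi^\pi_{\vec s,q}$ by the first statement. If $q>Q$, then $\HH^p_{\vec s}(\bar P_q)=0$ also for all $p\geq p(\vec s)$, because $q-p\leq i<\nu$. In that case both the dimension and the Euler characteristic are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:source}]
Put $V_{n,q}=\Soc_nP_q$. By Theorem~\ref{t:inj} we have $Z_{P_q}=\sum_nZ_{V_{n,q}}$, so the formula for the cycle index sums follows from \eqref{e:ses} and \eqref{e:Zpi}.

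Let $X'$ be the $Q$-th Postnikov stage of the functor $X$ of Proposition~\ref{p:model}. For $2\leq i<\nu$, that proposition and \eqref{e:line} give
\[
\pi_i(\cE(U,N))\otimes\Q\cong\pi_{i-1}\Tot\Omega X'(K_\bullet).
\]
The rational Hurewicz map of a connected loop space is injective. Hence for $q\leq Q$ the module $P_q$ is a submodule of $\widetilde H_{q-1}(\Omega X')$. Being injective, it is a retract. Using injectivity once more, we extend the retraction from cycles to chains. The resulting cocycle is a natural pointed map from $\Omega X'$ to the Eilenberg--MacLane diagram $K(P_q,q-1)$, and it induces the identity on $\pi_{q-1}$. Therefore
\[
\Omega X'\simeq\prod_{q\leq Q}K(P_q,q-1)
\]
as diagrams, and $\pi_{i-1}\Tot\Omega X'(K_\bullet)=\bigoplus_{q\leq Q}\HH^{q-i}(K;P_q)$. Theorem~\ref{t:inj} and \eqref{e:HHT} identify this sum with the one in the statement.
\end{proof}

\end{document}
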